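\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Telescoping sums and principal subspaces]{Telescoping sums and the Li--Milas identities for principal subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li and Milas found two formulas, indexed by all positive roots, for the character of the principal subspace of $L_1(\fsl_n)$. They derived one from the quantum dilogarithm and the other from quiver representations. We prove both at once, for every $n$ and with all charge variables, by completing a square and evaluating two finite telescoping sums. No $q$-series identity is assumed. We also give a short deduction of the classical freeness of this principal subspace.
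\end{abstract}

\maketitle

\section{Introduction}

The principal subspace $W(\Lambda_0)$ of the affine vertex algebra $L_1(\fsl_n)$ was introduced by Feigin and Stoyanovsky \cite{FS}. Its character is a fermionic sum with one summation variable for each simple root \cite{FS,Geo,CalLM}. The jet algebra of its $C_2$-algebra leads instead to sums with one variable for each positive root. Li and Milas \cite{LM} matched the two kinds of sums and concluded that $W(\Lambda_0)$ is classically free. Milas has since carried their method over to type $D$ \cite{Mil}, and Kanade has proved classical freeness of $L_1(\fsl_n)$ itself using identities for coloured partitions \cite{Kan}.

This note gives an elementary proof of the main theorem of \cite{LM}. Throughout, $(q)_k=(1-q)\cdots(1-q^k)$ and $\bx^{\bk}=x_1^{k_1}\cdots x_{n-1}^{k_{n-1}}$. The indices $a,b,c,d$ lie in $\{1,\dots,n\}$.

\begin{thm}[{\cite[Theorem 1.1]{LM}}]\label{thm1}
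Let $n\geq 2$ and let $A$ be the Cartan matrix of type $A_{n-1}$. For an array $\bm=(m_{i,j})_{1\leq i<j\leq n}$ of nonnegative integers, define $\lambda(\bm)=(\lambda_1,\dots,\lambda_{n-1})$ by $\lambda_i=\sum_{a\leq i<d}m_{a,d}$, and put
\[
G(\bm)=\sum_{a<c\leq d}m_{a,c}m_{a,d}+\sum_{a<b<c}m_{a,c}m_{b,c}.
\]
Then
\begin{equation}\label{main}
\sum_{\bm}\frac{q^{F(\bm)}\,\bx^{\lambda(\bm)}}{\prod_{i<j}(q)_{m_{i,j}}}
=\sum_{\bk\in\mathbb{Z}_{\geq0}^{n-1}}\frac{q^{\frac12\bk A\bk^{\top}}\,\bx^{\bk}}{(q)_{k_1}\cdots(q)_{k_{n-1}}}
\end{equation}
holds when $F$ is either of the following quadratic forms:
\begin{itemize}
\item[(a)] $\displaystyle B(\bm)=G(\bm)+\sum_{\substack{a<b<c<d\\ c>b+1}}m_{a,c}m_{b,d}+\sum_{\substack{a<b<c<d\\ c=b+1}}m_{b,c}m_{a,d}$;
\item[(b)] $\displaystyle B'(\bm)=\sum_{a\leq b<c\leq d}m_{a,c}m_{b,d}=G(\bm)+\sum_{a<b<c<d}m_{a,c}m_{b,d}$.
\end{itemize}
\end{thm}

These are the forms $B$ and $B'$ of \cite{LM}, with the indices renamed and the common part $G$ singled out.

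\begin{ex}\label{ex4}
For $n\leq3$ the two forms coincide. For $\fsl_4$ we have $B=G+m_{2,3}m_{1,4}$ and $B'=G+m_{1,3}m_{2,4}$, so the sums in (a) and (b) already differ term by term.
\end{ex}

In \cite{LM}, part (a) is approached through repeated use of the Faddeev--Kashaev pentagon identity \cite{FK} in $q$-commuting variables. Part (b) is reduced to Reineke's identity for quiver representations, together with a formula for the codimensions of orbits, both taken from Rim\'anyi, Weigandt and Yong \cite{RWY}. Each reduction is an induction on the rank in which six types of coefficients are compared.

We view $m_{i,j}$ as a number of arcs from $i$ to $j$. Completing a square writes both $B$ and $B'$ as $\frac12\lambda A\lambda^\top$ plus a remainder of one common shape. When an arc ending at $n$ is shortened by one step, this remainder changes by exactly the amount needed to turn one telescoping sum into another. The result is a first order recursion in $k_{n-1}$, and the theorem follows.

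The closest earlier work, besides \cite{LM}, is \cite{RWY}. Our remainder is the Durfee statistic of that paper, and the statement of Proposition \ref{prop} below is \cite[Corollary 1.4]{RWY}. It is obtained there from a bijection that cuts multipartitions along a recursively defined family of Durfee rectangles. We prove it directly and do not use that bijection. The recursion itself is the coefficient form of a $q$-difference equation known for the character of $W(\Lambda_0)$ \cite{CapLM,CalLM}, and the telescoping is the familiar one behind the $q$-Pascal rule for multinomial coefficients. Our contribution is the verification of the recursion on the positive root side by shortening an arc, and the observation that (a) and (b) then differ only in a choice of ordering.

Section 2 rewrites the two quadratic forms, and Section 3 proves the recursion and Theorem \ref{thm1}. These two sections use no outside result. In Section 4 we deduce that $W(\Lambda_0)$ is classically free. The results of \cite{LM} outside type $A$ are separate from Theorem \ref{thm1} and are not discussed here.

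\section{Preliminaries}

For each $c\geq1$ fix a total order $\prec_c$ on $\{1,\dots,c\}$ \emph{in which $c$ is the largest element}. Define
\begin{equation}\label{defD}
D(\bm)=\sum_{c=1}^{n-1}\ \sum_{a\prec_c a'} m_{a,c}\,\bigl(m_{a',c+1}+\cdots+m_{a',n}\bigr).
\end{equation}
The inner sum is over pairs $(a,a')$. Since $a\prec_c a'$ forces $a<c$, every entry in (\ref{defD}) is defined.

\begin{lem}\label{square}
Let $\lambda=\lambda(\bm)$. Then $\frac12\lambda A\lambda^\top+D(\bm)$ is equal to
\begin{itemize}
\item[(a)] $B(\bm)$, if $c-1\prec_c 1\prec_c 2\prec_c\cdots\prec_c c-2\prec_c c$ for every $c\geq3$;
\item[(b)] $B'(\bm)$, if every $\prec_c$ is the usual order.
\end{itemize}
\end{lem}

\begin{proof}
Let $\sigma_c=\sum_{d>c}m_{c,d}$ and $\tau_c=\sum_{a<c}m_{a,c}$ count the arcs starting and ending at $c$. Expanding the squares shows that $G=\frac12\sum_c(\sigma_c^2+\tau_c^2)$. With $\lambda_0=\lambda_n=0$ we have $\lambda_c-\lambda_{c-1}=\sigma_c-\tau_c$, so
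\[
\tfrac12\lambda A\lambda^\top=\tfrac12\sum_{c=1}^n(\lambda_c-\lambda_{c-1})^2=G(\bm)-\sum_{c}\tau_c\sigma_c .
\]
The terms of (\ref{defD}) with $a'=c$ add up to $\sum_c\tau_c\sigma_c$. The other terms consist of one monomial for each quadruple $a<b<c<d$, namely $m_{a,c}m_{b,d}$ if $a\prec_c b$, and $m_{b,c}m_{a,d}$ if $b\prec_c a$. The second alternative occurs exactly when $c=b+1$ in case (a), and never in case (b).
\end{proof}

\section{$q$-identities from telescoping sums}

For $\bk\in\mathbb{Z}_{\geq0}^{n-1}$ consider the finite sum
\[
S_n(\bk)=\sum_{\lambda(\bm)=\bk}w(\bm),\qquad\text{where}\quad w(\bm)=\frac{q^{D(\bm)}}{\prod_{i<j}(q)_{m_{i,j}}}.
\]

\subsection{Warm up: $\fsl_3$}
This case only serves as an illustration. Write $(s,t,u)=(m_{1,2},m_{1,3},m_{2,3})$, so that $\lambda=(s+t,t+u)$ and $D=su$. Splitting $1-q^{t+u}$ as $q^u(1-q^t)+(1-q^u)$ gives
\[
(1-q^{t+u})\,w(s,t,u)=(1-q^{s+1})\,w(s+1,t-1,u)+q^s\,w(s,t,u-1),
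\]
where $w=0$ if an argument is negative. Sum this over the triples with $\lambda=(k_1,k_2)$, where $k_2>0$. On the right, each triple $(s',t',u')$ with $\lambda=(k_1,k_2-1)$ receives the coefficient $(1-q^{s'})+q^{s'}=1$. Hence $(1-q^{k_2})S_3(k_1,k_2)=S_3(k_1,k_2-1)$, and so $S_3(k_1,k_2)=1/\bigl((q)_{k_1}(q)_{k_2}\bigr)$. This is the pentagon identity in coefficient form; see \cite[Sections 3--5]{Rim} for other proofs.

\subsection{General case}
The same computation works in every rank.

\begin{prop}\label{prop}
For every $n\geq2$ and every choice of the orders $\prec_c$,
\[
S_n(\bk)=\frac1{(q)_{k_1}\cdots(q)_{k_{n-1}}}.
\]
\end{prop}

\begin{proof}
For $n=2$ there is a single term, and $D=0$. Let $n\geq 3$, put $r=n-1$, and write $\prec$ for $\prec_r$. If $k_r=0$, then no arc ends at $n$, and $S_n(\bk)=S_{n-1}(k_1,\dots,k_{r-1})$. By induction on $n$ and $k_r$, it is therefore enough to prove for $k_r>0$ that
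\begin{equation}\label{rec}
(1-q^{k_r})\,S_n(\bk)=S_n(\bk'),\qquad \bk'=(k_1,\dots,k_{r-1},k_r-1).
\end{equation}

For $1\leq b\leq r$ set
\[
P_b(\bm)=q^{\sum_{a\succ b}m_{a,n}}\,(1-q^{m_{b,n}}),\qquad
Q_b(\bm)=q^{\sum_{a\prec b}m_{a,r}}\,(1-q^{m_{b,r}}),
\]
where for $b=r$ the factor $1-q^{m_{r,r}}$ is to be read as $1$. Both families telescope along the order $\prec$, whose last element is $r$:
\begin{equation}\label{tel}
\sum_{b=1}^rP_b(\bm)=1-q^{m_{1,n}+\cdots+m_{r,n}}=1-q^{\lambda_r},\qquad \sum_{b=1}^rQ_b(\bm)=1.
\end{equation}

Fix $b$. Given $\bm$ with $m_{b,n}>0$, let $\bm'$ be obtained by shortening one arc $(b,n)$ to $(b,r)$. That is, we lower $m_{b,n}$ by one and, if $b<r$, raise $m_{b,r}$ by one. This is a bijection
\[
\{\bm:\ \lambda(\bm)=\bk,\ P_b(\bm)\neq0\}\longrightarrow\{\bm':\ \lambda(\bm')=\bk',\ Q_b(\bm')\neq0\},
\]
because $P_b(\bm)\neq0$ means $m_{b,n}>0$, while $Q_b(\bm')\neq0$ means $b=r$ or $m'_{b,r}>0$.

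In a term of (\ref{defD}) with $c<r$, shortening changes neither factor. The terms with $c=r$ add up to $\sum_{a\prec a'}m_{a,r}m_{a',n}$. Therefore
\[
D(\bm)+\sum_{a\succ b}m_{a,n}=D(\bm')+\sum_{a\prec b}m'_{a,r},
\]
the sum on the left being empty if $b=r$. We also have
\[
\frac{1-q^{m_{b,n}}}{\prod_{i<j}(q)_{m_{i,j}}}=\frac{1-q^{m'_{b,r}}}{\prod_{i<j}(q)_{m'_{i,j}}},
\]
since on each side the numerator cancels the factor contributed by the arc in question. These two equations give $P_b(\bm)w(\bm)=Q_b(\bm')w(\bm')$, and hence
\[
\sum_{\lambda(\bm)=\bk}P_b(\bm)\,w(\bm)=\sum_{\lambda(\bm')=\bk'}Q_b(\bm')\,w(\bm').
\]
Summing over $b$ and using (\ref{tel}), we obtain (\ref{rec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose the orders as in part (a) or part (b) of Lemma \ref{square}. The coefficient of $\bx^{\bk}$ on the left of (\ref{main}) is then $q^{\frac12\bk A\bk^\top}S_n(\bk)$. By Proposition \ref{prop}, this is the coefficient on the right.
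\end{proof}

\begin{rem}
In the arXiv version of \cite{LM}, part (a) rests on an equality of exponents displayed at the start of the proof of Theorem 4.1. For $\fsl_4$, at the array whose only nonzero entries are $m_{1,3}=m_{2,4}=1$, the two sides of that equality are $1$ and $0$. They agree at this array if $B$ is replaced by $B'$ (compare Example \ref{ex4}). The proof above shows that the statement of (a) is nevertheless correct.
\end{rem}

\section{Level one principal subspace of $\fsl_n$}

\subsection{Jet algebras and classical freeness}
Let $\mathfrak{n}_+\subset\fsl_n$ be spanned by the matrix units $E_{i,j}$ with $i<j$, and let
\[
W=W(\Lambda_0)=U(\mathfrak{n}_+[t,t^{-1}])\,\mathbf{1}\subset L_1(\fsl_n).
\]
By the PBW theorem, the $C_2$-algebra $R_W=W/\mathrm{span}\{u_{(-2)}v: u,v\in W\}$ is generated by the classes of the vectors $E_{i,j}(-1)\mathbf 1$, which we again denote by $E_{i,j}$. Put
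\[
\mathcal P=\mathbb{C}[E_{i,j}(-p)\mid i<j,\ p\geq1],\qquad E_{i,j}(z)=\sum_{p\geq1}E_{i,j}(-p)z^{p-1}.
\]
The jet algebra $J_\infty(R_W)$ is the quotient of $\mathcal P$ by the $z$-coefficients of all series $f(E_{i,j}(z))$, where $f$ runs over the relations of $R_W$. In Hilbert series, denoted by $HS$, the variable $E_{i,j}(-p)$ has weight $p$ and counts as $q^px_i\cdots x_{j-1}$. Inequalities between series are meant coefficientwise.

We need two published results, both of which are also used in \cite{LM}.
\begin{itemize}
\item[(i)] The character $\mathrm{ch}[W]$ is the right-hand side of (\ref{main}) \cite{FS,Geo,CalLM}.
\item[(ii)] There is a canonical graded surjection $\psi:J_\infty(R_W)\to\mathrm{gr}(W)$ onto the associated graded algebra of Li's filtration, whose Hilbert series is $\mathrm{ch}[W]$ \cite{LiHS,Ara}.
\end{itemize}
One calls $W$ \emph{classically free} if $\psi$ is an isomorphism.

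\subsection{Hilbert series of $J_\infty(R_W)$}
Following \cite[Section 3.3]{LM}, we bound the Hilbert series by passing to monomial relations. A single Gr\"obner degeneration replaces the sequence of filtrations used there. The bound for the monomial relations comes from the dual space method of \cite{FS}; see \cite{LiH} for the exact Hilbert series of such jet algebras.

\begin{prop}\label{bound}
We have
\[
HS(J_\infty(R_W))\leq\sum_{\bm}\frac{q^{B'(\bm)}\,\bx^{\lambda(\bm)}}{\prod_{i<j}(q)_{m_{i,j}}}.
\]
\end{prop}

\begin{proof}
In $L_1(\fsl_n)$ we have $E_{1,n}(-1)^2\mathbf 1=0$. Conjugating by $SL_n$ gives $X(-1)^2\mathbf 1=0$ for every nilpotent matrix $X$ of rank at most one. For $a\leq b<c\leq d$ and $s,t\in\mathbb C$, take $X=E_{a,c}+sE_{b,c}+tE_{a,d}+stE_{b,d}$. The coefficient of $st$ shows that
\[
E_{a,c}E_{b,d}+E_{a,d}E_{b,c}=0\quad\text{in }R_W .
\]
Hence $J_\infty(R_W)=\mathcal P/\mathcal J$, where $\mathcal J$ contains all coefficients of
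\[
E_{a,c}(z)E_{b,d}(z)+E_{a,d}(z)E_{b,c}(z),\qquad a\leq b<c\leq d.
\]

Give $E_{i,j}(-p)$ the auxiliary degree $ij$. If $a=b$ or $c=d$, the two products above are equal. Otherwise the degree of the first exceeds that of the second by $(b-a)(d-c)>0$. The top degree parts of the elements of $\mathcal J$ span an ideal with the same Hilbert series as $\mathcal J$. This ideal contains the ideal $\mathcal I$ generated by the coefficients of all $E_{a,c}(z)E_{b,d}(z)$ with $a\leq b<c\leq d$. Thus $HS(\mathcal P/\mathcal J)\leq HS(\mathcal P/\mathcal I)$.

The algebra $\mathcal P/\mathcal I$ is graded by arrays $\bm$, where $m_{i,j}$ counts the factors of the form $E_{i,j}(-p)$. Let $|\bm|=\sum m_{i,j}$. A linear functional $\xi$ on the component of multidegree $\bm$ and weight $N$, extended by zero to the other components, is determined by
\[
f_\xi=\xi\Bigl(\prod_{i<j}\ \prod_{s=1}^{m_{i,j}}E_{i,j}(z_{i,j,s})\Bigr).
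\]
This is a homogeneous polynomial of degree $N-|\bm|$, symmetric in each group of variables $z_{i,j,1},z_{i,j,2},\dots$. By the definition of $\mathcal I$, it is divisible by every nonzero difference $z_{a,c,s}-z_{b,d,t}$ with $a\leq b<c\leq d$. If the two variables belong to the same group, symmetry makes it divisible by the square of their difference. The product $\Delta$ of all these factors, one for each unordered pair of variables, is symmetric in each group and has degree
\[
\sum_{i<j}m_{i,j}(m_{i,j}-1)+\sum_{\substack{a\leq b<c\leq d\\ (a,c)\neq(b,d)}}m_{a,c}m_{b,d}=B'(\bm)-|\bm|.
\]
So $\xi\mapsto f_\xi/\Delta$ is an injective linear map to the polynomials of degree $N-B'(\bm)$ that are symmetric in each group. The ring of polynomials symmetric in each group has Hilbert series $1/\prod_{i<j}(q)_{m_{i,j}}$, and the bound follows.
\end{proof}

\begin{cor}[{\cite[Corollary 4.4]{LM}}]
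For every $n\geq2$, the vertex algebra $W(\Lambda_0)\subset L_1(\fsl_n)$ is classically free.
\end{cor}

\begin{proof}
Proposition \ref{bound}, Theorem \ref{thm1}(b) and (i) give $HS(J_\infty(R_W))\leq\mathrm{ch}[W]$. All weight spaces are finite-dimensional, so the surjection $\psi$ in (ii) is injective.
\end{proof}

\end{document}
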